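\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{The sharp range of localizing self-similar solutions\\ in plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscoplastic material whose strain softening exponent $m$ exceeds its rate sensitivity $n$ can concentrate shear in a narrow band. Lee and Tzavaras described this by self-similar solutions focusing at a rate $\lambda$, which they constructed for $m\le1$ and $n$ sufficiently small. For all $m>n>0$ we determine exactly which rates admit a localizing solution, and which admit one with a $C^2$ profile. For $n\le 1$, which includes every $C^2$ case, we classify these solutions: exactly one has unbounded strain outside the band. For $m\le1$ we also show that its profile is $C^\infty$ only for a discrete set of rates, and that real-analytic localizing solutions nevertheless exist for every $n<m$. The proofs use shooting on an unstable manifold, a comparison principle and a normal form.
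\end{abstract}

\section{Introduction}
The subject of this paper is the hyperbolic-parabolic system
\begin{equation}\label{pde}
\gamma_t=v_x,\qquad v_t=\sigma_x,\qquad \sigma=\gamma^{-m}v_x^n,\qquad (x,t)\in\mathbb R\times\mathbb R^+,
\end{equation}
a model for the simple shear of a viscoplastic solid. The uniform shear $v=x$, $\gamma=t+\gamma_0$ solves it for all $m,n>0$. Analyses of this solution show stability for $n>m$ and linearized instability for $m>n$ \cite{Tz86,FM,MC,Tz92}. We work in the unstable regime and write
$$k=m-n>0 .$$

The formation of a shear band is described by solutions
\begin{equation}\label{ansatz}
\gamma=(1+t)^a\,\Gamma(\xi),\qquad v=(1+t)^b\,V(\xi),\qquad \xi=(1+t)^\lambda x,
\end{equation}
with a focusing rate $\lambda>0$. Scale invariance dictates
\begin{equation}\label{ab}
a=\frac{2-n+2\lambda}{1+k},\qquad b=\frac{1-m+(1-k)\lambda}{1+k},
\end{equation}
and the profile has to solve the singular system
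\begin{equation}\label{ode}
a\Gamma+\lambda\xi\Gamma'=U,\qquad \Sigma'=bV+\lambda\xi U,\qquad U=V',\qquad \Sigma=\Gamma^{-m}U^n .
\end{equation}

Focusing solutions were introduced by Katsaounis, Olivier and Tzavaras \cite{KOT} for a fluid with temperature-dependent viscosity. Katsaounis, Lee and Tzavaras \cite{KLT} computed them numerically for \eqref{pde} with $m=1$. The closest work to ours is that of Lee and Tzavaras \cite{LT}. They turned \eqref{ode} into a heteroclinic problem in three dimensions, restricted to $m\le1$ and
\begin{equation}\label{lmax}
0<\lambda<\lm:=\frac{k(2-n)}{1-k},
\end{equation}
and used geometric singular perturbation theory to construct the orbit for $n$ below an unspecified threshold $n_0(\lambda,m)$. Lee, Katsaounis and Tzavaras \cite{LKT} carried this construction over to a model with an energy equation, again for small $n$. We know of no earlier existence theorem for \eqref{ode} without a smallness assumption, and of no uniqueness or nonexistence theorem.

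Our main result (Theorem \ref{thm1}) settles the existence question for all $m>n>0$ and $\lambda>0$. Put
\begin{equation}\label{rinf}
c=a-\frac\lambda k,\qquad r_0=\frac{2-n}{1+k},\qquad
r_\infty=\begin{cases}c& \text{if } b>0,\\ r_0&\text{if } b=0,\\ 1&\text{if } b<0.\end{cases}
\end{equation}
Then
\begin{equation}\label{main}
\text{\emph{a localizing profile exists if and only if}}\quad 0<r_\infty<a .
\end{equation}
In that case there is a \emph{principal} solution, whose strain grows like $t^a$ at $x=0$ and like $t^{r_\infty}$ elsewhere. For $n\le1$ it is uniquely determined by $\Gamma(0)$, and in every other solution the strain stays bounded at each $x\neq0$. When $m\le1$ we have $b>0$, and \eqref{main} is exactly \eqref{lmax}. The cases $b\le0$ occur only for $m>1$ and have different behavior at infinity.

The second result (Theorem \ref{thm2}) concerns regularity at the center of the band. A $C^2$ localizing profile exists if and only if
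\begin{equation}\label{C2}
\lambda>\frac{m-1}2\qquad\text{and}\qquad \big((1+k)\max\{1,2n\}-2k\big)\lambda<k(2-n).
\end{equation}
This gives the optimal form of the theorem of \cite{LT} (Corollary \ref{cor}). In particular, its conclusion holds throughout \eqref{lmax} when $n\le\frac12$, and fails on part of that range when $n>\frac12$. Smooth profiles are sought in \cite{LT}. We prove, for $m\le1$, that the principal profile has finite regularity except for a discrete set of $\lambda$, and that real-analytic localizing profiles exist for rates accumulating at $0$.

One case of the classification remains open. When $n>1$ and $b<0$ the principal profile exists and is not $C^2$, and we do not prove that it is unique. The model of \cite{LKT} and the stability of the solutions are not treated here.

No small parameter enters the proofs. We keep the variables $p,r$ of \cite{LT} and rescale their third variable, so that the admissible orbits fill a two-dimensional unstable manifold. On it we use topological shooting in the manner of Wa\.zewski \cite{Har}. Uniqueness comes from a comparison argument of the kind used for cooperative systems \cite{Smith}. Looking for smooth profiles near the resonances of a node is an idea familiar from the work of Merle, Rapha\"el, Rodnianski and Szeftel on compressible flow \cite{MRRS}.

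Section \ref{s:back} formulates the problem, and Section \ref{s:ss} derives the autonomous system. Section \ref{s:dyn} provides invariant regions and the comparison principle. Existence and uniqueness are proved in Section \ref{s:ex}, and regularity is studied in Section \ref{s:reg}. Section \ref{s:fam} describes the resulting solutions of \eqref{pde}. The appendix states the invariant manifold theorem that we use.

\section{Background and Formulation of the Problem}\label{s:back}
In \eqref{pde}, $\gamma$ is the plastic strain, $v$ the velocity and $\sigma$ the stress. The factor $\gamma^{-m}$ represents the net softening of a metal under fast, nearly adiabatic loading \cite{ZH}. The factor $v_x^n$ diffuses momentum and opposes the softening. As in \cite{LT}, we consider deformations that are symmetric about $x=0$ and have positive strain rate. We assume only continuity at the center.

\begin{definition}
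A \emph{local profile} is a pair of positive functions $\Gamma,U\in C[0,\xi_*)\cap C^1(0,\xi_*)$ that solves \eqref{ode} on $(0,\xi_*)$ with $V(\xi)=\int_0^\xi U$, the endpoint $\xi_*$ being maximal. It is a \emph{profile} if $\xi_*=\infty$. A profile is \emph{localizing} if $\Gamma(\xi)\to0$ as $\xi\to\infty$. It is $C^l$, or analytic, if the even extensions of $\Gamma$ and $U$ to $\mathbb R$ are.
\end{definition}

We write $\Gamma_0,U_0,\Sigma_0$ for the values at $\xi=0$. Since $\lambda\xi\Gamma'\to U_0-a\Gamma_0$ and $\Gamma$ is bounded near $0$, every local profile satisfies
$$U_0=a\Gamma_0,\qquad\text{and in particular } a>0 .$$
For $\xi>0$, \eqref{ode} is a regular analytic system for $(\Gamma,V,\Sigma)$ in the region $\Gamma,\Sigma>0$, with $U=(\Sigma\Gamma^m)^{1/n}$. A profile, with $\Gamma$ extended evenly and $V$ oddly, gives a classical solution of \eqref{pde}. It is localizing exactly when $\gamma(x,t)/\gamma(0,t)\to0$ as $t\to\infty$ for every $x\ne0$.

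\section{Focusing Profiles and an Autonomous System}\label{s:ss}
Let
$$\beta=\frac{a-1}\lambda,\qquad A=\frac{ka}{n\lambda}.$$
From \eqref{ab} and \eqref{rinf} we obtain
\begin{equation}\label{ids}
b=a-1-\lambda=\lambda(\beta-1),\qquad b+kc=1-n,\qquad (1+k)\beta=2-\frac{m-1}\lambda .
\end{equation}
Thus $a>1$ means $\lambda>\frac{m-1}2$. Moreover, $m\le1$ implies $b>0$, while $b\ge0$ implies $k<1$ and $a>1$. For $k<1$, the inequality $c>0$ means $\lambda<\lm$.

Let a dot denote differentiation with respect to $\eta=\log\xi$, and set
$$p=\frac{\xi^2\Gamma}\Sigma,\qquad y=\frac V{\xi\Gamma},\qquad r=\frac U\Gamma .$$
We use the abbreviations
$$\theta=\frac{a-r}\lambda,\qquad \chi=by+\lambda r,\qquad s=p\chi,\qquad \omega=\frac{m\theta-s}n .$$
On a local profile, $\theta=-\xi\Gamma'/\Gamma$, $s=\xi\Sigma'/\Sigma$ and $\omega=-\xi U'/U$. Also
\begin{equation}\label{Sig}
\Sigma=\Gamma^{-k}r^n=U^{-k}r^m,\qquad \Sigma''=\lambda U(\beta-\omega),\qquad \lambda\frac{d}{d\eta}\log(\xi^{a/\lambda}\Gamma)=r .
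\end{equation}
The system \eqref{ode} becomes
\begin{equation}\label{E}\tag{E}
\dot p=p(2-\theta-s),\qquad \dot y=r-(1-\theta)y,\qquad n\dot r=r(s-k\theta),
\end{equation}
which we consider in the forward invariant region $p\ge0$, $y>0$, $r>0$. With $w=pr^n=\xi^2\Gamma^{1+k}$ and $q=bpy=b\xi V/\Sigma$, we have $s=q+\lambda pr$ and
\begin{equation}\label{aux}
\dot\chi=(\theta-1)\chi+\lambda r(\beta-\omega),\qquad \lambda\dot w=(1+k)(r-r_0)w,\qquad \dot q=q(1-s)+bpr .
\end{equation}
The equations for $(p,q,r)$ form the system studied in \cite{LT}. The orbit constructed there joins $M_0=(0,0,a)$ to $M_1=(0,1,c)$.

For $a>0$, the system \eqref{E} has the equilibrium $N_0=(0,a,a)$. Its linearization is triangular. The $y$-axis is an eigendirection with eigenvalue $-1$, and for $p$ and $z=a-r$ it reads
\begin{equation}\label{lin}
\dot p=2p,\qquad \dot z=Az+\ell p,\qquad \ell=-\frac{a^2(a-1)}n .
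\end{equation}
Hence $N_0$ is hyperbolic. Its local unstable manifold $W$ is an analytic graph over the $(p,z)$-plane.

\begin{lemma}\label{l:corr}
Let $a>0$ and fix $\Gamma_0>0$. The local profiles with $\Gamma(0)=\Gamma_0$ correspond one-to-one to the orbits of \eqref{E} in $\{p>0\}$ that tend to $N_0$ as $\eta\to-\infty$. Profiles correspond to the solutions that exist for all $\eta$.
\end{lemma}
\begin{proof}
A local profile gives such an orbit because $U_0=a\Gamma_0$. Conversely, given a solution on such an orbit, define $\Gamma=(\xi^{-2}pr^n)^{1/(1+k)}$, $U=r\Gamma$, $V=\xi y\Gamma$ and $\Sigma=\Gamma^{-k}r^n$. By \eqref{E}, $\xi\Gamma'=-\theta\Gamma$, $V'=U$ and $\xi\Sigma'=s\Sigma$, which is \eqref{ode}. Since $\theta\to0$ exponentially as $\eta\to-\infty$, $\Gamma$ has a positive limit at $\xi=0$. Translating the solution by $\eta_0$ multiplies this limit by $e^{2\eta_0/(1+k)}$, so exactly one translate gives $\Gamma_0$.
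\end{proof}

\section{Analysis of the Phase Space}\label{s:dyn}
In this section we
\begin{enumerate}[(i)]
\item parametrize the local profiles by an arc (Section \ref{ss:arc});
\item identify the two ways in which a local profile breaks down (Section \ref{ss:reg});
\item show that profiles with the same $\Gamma_0$ are ordered (Section \ref{ss:comp}).
\end{enumerate}

\subsection{The shooting arc}\label{ss:arc}
Let $a>1$, so that $\chi>0$ near $N_0$. By \eqref{lin}, some positive definite quadratic form in $(p,z)$ increases strictly along the nonconstant orbits in $W$ near $N_0$. Each of these orbits crosses a small level set of the form exactly once. Let $\cC$ be the closed half of this level set on which $p\ge0$.

The interior points of the arc $\cC$ parametrize the local profiles with a given $\Gamma_0$. Its endpoints $e_\pm$ lie in the invariant plane $p=0$, and we label them so that $r>a$ at $e_+$ and $r<a$ at $e_-$. In this plane $n\lambda\dot r=kr(r-a)$. The orbit of $e_-$ therefore exists for all $\eta$, and $r\to0$ along it.

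\subsection{Invariant regions}\label{ss:reg}
Define the relatively open sets
$$\Omega_+=\{r>a,\ \chi>0\},\qquad \Omega_0=\{\chi<0,\ \theta>0,\ m\theta>n\beta\}.$$
Note that $\Omega_0$ is empty when $b\ge0$.

\begin{lemma}\label{l:reg}
\begin{enumerate}[(i)]
\item Let $a>0$. Then $\Omega_0$ is forward invariant. If a local profile satisfies $\chi\le0$, $\theta>0$ and $m\theta\ge n\beta$ at some point, then it enters $\Omega_0$ and $\xi_*<\infty$.
\item Let $a>1$. Then $\Omega_+$ is forward invariant, and a local profile that enters it has $\xi_*<\infty$.
\item Let $a>1$. A local profile that enters neither set is a profile, and it satisfies $r<a$ and $\Sigma'>0$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $\Omega_0$ we have $s\le0$, so $\dot\theta>0$ and $\omega>\beta$. By \eqref{aux}, $\chi$ stays negative. This proves invariance.

At a point as in the statement, $\dot\theta>0$ and $\omega\ge\beta$. If $\omega=\beta$ there, then $\chi=\dot\chi=0$, so $\dot s=0$ and $\dot\omega>0$. In either case $\omega>\beta$ immediately afterwards, so the orbit enters $\Omega_0$. From then on $\Sigma'<0$ and, by \eqref{Sig}, $\Sigma''<0$. Such a function cannot stay positive on a half-line.

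(ii) In $\Omega_+$ we have $\omega<0<\beta$, so $\chi$ stays positive. Also $n\lambda\dot r\ge kr(r-a)$, which rules out existence for all $\eta$.

(iii) Near $\eta=-\infty$ we have $\chi>0$. If $r\ge a$ at a point where $\chi>0$, then $\dot r>0$ there and the orbit enters $\Omega_+$. If $\chi$ has a first zero, then $s=0$ and $\dot\chi\le0$ there. This gives $m\theta=n\omega\ge n\beta>0$, and the orbit enters $\Omega_0$ by (i). Hence $r<a$ and $\chi>0$ throughout.

It follows that $\Gamma$ decreases, $\xi^{a/\lambda}\Gamma$ increases, $U<a\Gamma_0$ and $\Sigma_0<\Sigma<a^n\Gamma^{-k}$. On bounded intervals $(\Gamma,V,\Sigma)$ thus stays in a compact subset of $\{\Gamma,\Sigma>0\}$, so $\xi_*=\infty$.
\end{proof}

The value $a=1$ corresponds to the uniform shear, as observed in \cite[Remark 3.1]{LT}. It is a threshold for localization.

\begin{lemma}\label{l:a1}
If $0<a\le1$, every profile satisfies $\Gamma'\ge0$.
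\end{lemma}
\begin{proof}
Suppose that $(\eta_1,\eta_2)$ is a component of $\{\theta>0\}$. Since $\beta\le0$, Lemma \ref{l:reg}(i) gives $s>0$ on it. If $\eta_1$ is finite, then $\theta(\eta_1)=0$ and $n\lambda\dot\theta\le kr\theta$ on the interval, which contradicts Gronwall's inequality. If $\eta_1=-\infty$, then $\Sigma'>0$ and $b\le-\lambda$ give $\xi U>V$ for $\eta<\eta_2$. So $V/\xi$ increases, and $U>V/\xi>U_0=a\Gamma_0>a\Gamma$. This contradicts $\theta>0$.
\end{proof}

\subsection{A comparison principle}\label{ss:comp}
\begin{lemma}\label{l:comp}
Let $a>1$, and suppose that $n\le1$ or $b\ge0$. Two distinct profiles with the same $\Gamma_0$ can be labeled so that $\Gamma_1>\Gamma_2$ and $r_1>r_2$ on $(0,\infty)$. If $\liminf_{\eta\to\infty}r_1>0$, then $r_2\to0$ exponentially as $\eta\to\infty$.
\end{lemma}
\begin{proof}
Put $g=\log(\Gamma_1/\Gamma_2)$, $u=\log(U_1/U_2)$ and $\varsigma=\log(\Sigma_1/\Sigma_2)$. All three vanish at $\xi=0$, and
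\begin{equation}\label{diff}
nu=\varsigma+mg,\qquad \lambda\dot g=r_1-r_2,\qquad r_1=r_2\,e^{(\varsigma+kg)/n}.
\end{equation}

\emph{Near the origin.} Let $\|f\|_\xi=\max_{[0,\xi]}|f|$. The equation for $\Sigma'$ gives $|\varsigma|+|\dot\varsigma|\le C\xi^2\|u\|_\xi$ for small $\xi$. By \eqref{diff} it follows that $\|u\|_\xi\le C\|g\|_\xi$, and that on some interval $(0,\delta]$
$$|\varsigma|+|\dot\varsigma|\le C\xi^2\|g\|_\xi,\qquad |\dot g-Ag|\le\tfrac A2\|g\|_\xi .$$
If $g$ vanished near $0$, so would $u$, and the profiles would coincide. Hence there are arbitrarily small $\xi_1$ with $|g(\xi_1)|=\|g\|_{\xi_1}>0$. At any point of this kind $\dot g/g\ge A/2$, so $|g|$ increases on $[\xi_1,\delta]$ and remains equal to its running maximum. After relabeling, therefore, $g=\|g\|_\xi>0$ and $\dot g\ge Ag/2$ on $(0,\delta]$. Decreasing $\delta$, we also get $u>0$ and $\dot u>0$ there.

\emph{Continuation when $b\ge0$.} As long as $u>0$ we have $V_1>V_2$, hence $\Sigma_1'>\Sigma_2'$ and $\varsigma>0$. By \eqref{diff}, $g$ then stays positive and increasing, so $u$ cannot return to $0$.

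\emph{Continuation when $b<0$ and $n\le1$.} Suppose that $\dot u$ has a first zero. Up to and including that point, $u$ is positive and increasing, so $V_1\le e^uV_2$. Since $b<0$, this gives $\Sigma_1'\ge e^u\Sigma_2'$, and $\Sigma_2'>0$ by Lemma \ref{l:reg}. Thus $\varsigma>0$, and as before $g>0$ and $\dot g>0$. Because $n\le1$, we have $u>\varsigma$, whence
$$\dot\varsigma=s_1-s_2\ge s_2(e^{u-\varsigma}-1)>0 .$$
So $n\dot u=\dot\varsigma+m\dot g>0$ at that point, a contradiction.

In both cases $\varsigma>0$ and $g>0$ on $(0,\infty)$, and so $r_1>r_2$. Finally, $\lambda\dot g\ge r_1(1-e^{-kg/n})$. If $\liminf r_1>0$, then $g$ grows at least linearly in $\eta$, and $r_2\le ae^{-kg/n}$ decays exponentially.
\end{proof}

\section{Existence and uniqueness of the connecting orbit}\label{s:ex}
We call a profile \emph{principal} if $r\to r_\infty$ as $\xi\to\infty$, where $r_\infty$ is given by \eqref{rinf}.

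\begin{theorem}\label{thm1}
Let $m>n>0$, $\lambda>0$ and $\Gamma_0>0$, and consider profiles with $\Gamma(0)=\Gamma_0$.
\begin{enumerate}[(i)]
\item A localizing profile exists if and only if $0<r_\infty<a$. If $r_\infty\le0$, there is no profile at all.
\item Suppose that $0<r_\infty<a$. Every profile is localizing, with $\Gamma'<0<\Sigma'$ on $(0,\infty)$. A principal profile exists, and every principal profile satisfies
\begin{equation}\label{tail}
\Gamma(\xi)\sim L\,\xi^{-(a-r_\infty)/\lambda}\quad\text{as }\xi\to\infty,\quad\text{for some }L>0.
\end{equation}
If $b<0$, every profile is principal. If $b>0$, then $(p,q,r)$ runs from $M_0$ to $M_1$ along a principal profile.
\item Suppose in addition that $n\le1$ or $b\ge0$. Then the principal profile is unique. If $b\ge0$, the other profiles form a one-parameter family. Each of them has smaller $\Gamma$ than the principal profile on $(0,\infty)$, satisfies $r\to0$, and has a finite positive limit $\lim_{\xi\to\infty}\xi^{a/\lambda}\Gamma$.
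\end{enumerate}
\end{theorem}

We first exclude the other parameters. We then construct an invariant region $\Omega_-$ that captures the orbit of $e_-$, shoot between $\Omega_-$ and $\Omega_+$, and find the limit of the orbits that avoid both.

\begin{proof}
\begin{step}Nonexistence.\end{step}
By Lemma \ref{l:a1}, a localizing profile requires $a>1$. This is the condition $0<r_\infty<a$ when $b<0$. When $b\ge0$, the inequalities $a>1$ and $r_\infty<a$ are automatic. So suppose that $b\ge0$, that $r_\infty\le0$, and that a profile exists. By Lemma \ref{l:reg}, $r<a$.

If $b>0$, then $\Sigma'\ge bV$ gives $\Sigma\ge C\xi$ for $\xi\ge1$, with $C>0$. Since $c\le0$ means $ka\le\lambda$,
$$r^n=\Sigma\Gamma^k\ge C\,(\xi^{a/\lambda}\Gamma)^k\qquad(\xi\ge1).$$
The right side increases, so $r$ is bounded below. Then $\xi^{a/\lambda}\Gamma\to\infty$ by \eqref{Sig}, and hence $r\to\infty$, a contradiction.

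If $b=0$, then $r_0\le0$ means $n\ge2$. By \eqref{aux}, $w$ increases, and $s=\lambda wr^{1-n}$. Hence, for $\eta\ge0$, we have $\dot r>0$ whenever $r$ is small, so $r$ is bounded below. Then $w\to\infty$ and $s\to\infty$, which again contradicts $r<a$.

From now on $0<r_\infty<a$, and in particular $a>1$.

\begin{step}There is a relatively open, forward invariant set $\Omega_-\subset\{r<a\}$ that the orbit of $e_-$ enters.\end{step}
\emph{Case $b>0$.} Here $c>0$, so $n<1$ by \eqref{ids}. Also $r_0>c$, because $k<1$. Choose $0<\epsilon<\min\{1,1/b\}$ with $\epsilon+\lambda\epsilon^2<k(c-\epsilon)/\lambda$, and put
$$\Omega_-=\{r<\epsilon,\ w<\epsilon^2,\ q<1+\epsilon\}.$$
In its closure $pr=wr^{1-n}\le\epsilon^2$, and
$$s\le1+\epsilon+\lambda\epsilon^2<1+\frac k\lambda(c-r)=k\theta .$$
So $\dot r<0$, and $\dot w\le0$ because $r<r_0$. Where $q=1+\epsilon$, \eqref{aux} gives $\dot q\le-\epsilon+b\epsilon^2<0$. Thus $\Omega_-$ is forward invariant. Along the orbit of $e_-$ we have $w=q=0$ and $r\to0$, so this orbit enters $\Omega_-$.

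\emph{Case $b=0$.} Now $s=\lambda wr^{1-n}$, so $(w,r)$ solves a planar autonomous system. It has the equilibrium $(w_0,r_0)$, where $\lambda w_0r_0^{1-n}=2k/(1+k)$. On the line $r=r_0$, $\dot r$ has the sign of $w-w_0$. Since $\dot w\le0$ for $r\le r_0$, the set
$$\Omega_-=\{r<r_0,\ w<w_0\}$$
is forward invariant. The orbit of $e_-$ enters it.

\emph{Case $b<0$.} Here $0<\beta<1$, and we take $\Omega_-=\Omega_0$. Along the orbit of $e_-$ we have $\omega=m\theta/n\to ma/(n\lambda)>\beta$. The ratio $h=y/r$ satisfies $\dot h=1-(1-\omega)h$, and therefore $\liminf h>1/(1-\beta)$. So $\chi=\lambda r\big(1-(1-\beta)h\big)$ is eventually negative, and the orbit enters $\Omega_0$.

\begin{step}Shooting.\end{step}
Let $\cC_\pm$ be the set of points of $\cC$ whose forward orbit enters $\Omega_\pm$. These sets are open in $\cC$, and $e_\pm\in\cC_\pm$. They are disjoint, because $\Omega_+$ and $\Omega_-$ are disjoint and forward invariant. Since $\cC$ is connected,
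$$\cC_*=\cC\setminus(\cC_+\cup\cC_-)\ne\emptyset .$$
By Lemma \ref{l:reg}, the profiles correspond to the points of $\cC_*$ if $b<0$. If $b\ge0$, they correspond to the points of $\cC_*\cup\cC_-$ other than $e_-$. All profiles satisfy $r<a$ and $\Sigma'>0$.

\begin{step}The points of $\cC_*$ are exactly the principal profiles.\end{step}
\emph{Case $b>0$.} For any profile, $\Sigma\ge C\xi$ and \eqref{Sig} give $U<a\Gamma=O(\xi^{-1/k})$. As $k<1$, $V$ has a finite limit $V_\infty>0$, and $\xi U\to0$. Thus $\Sigma'\to bV_\infty$, and so $q\to1$, $s\to1$ and $w=O(\xi^{1-1/k})\to0$.

A profile in $\cC_-$ eventually has $r<\epsilon<c$. A profile in $\cC_*$ avoids $\Omega_-$, so it has $\epsilon\le r<a$ for large $\eta$. Now
$$n\dot r=r\Big(\frac k\lambda(r-c)+s-1\Big).$$
If $|r-c|\ge\delta$ at a time after which $|s-1|<k\delta/(2\lambda)$, then $r$ moves monotonically away from $c$ and leaves $[\epsilon,a]$. Hence $r\to c$ and $p=wr^{-n}\to0$. Finally, $\Gamma^k=r^n/\Sigma$ gives \eqref{tail}.

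\emph{Case $b=0$.} For a profile in $\cC_-$, $w$ eventually decreases from a value below $w_0$. So $\Gamma\to0$. Also $r\to r_0$ is impossible, since $\dot r$ would then have a negative limit.

For a profile in $\cC_*$, suppose that $r$ reaches $r_0$ for a first time. Then $\dot r\le0$ there, so $w\le w_0$. Equality is excluded because $(w_0,r_0)$ is an equilibrium, and $w<w_0$ leads into $\Omega_-$. Hence $r_0<r<a$ for all $\eta$, and $w$ increases. It is bounded, for otherwise $s\to\infty$ and $r$ would exceed $a$. By \eqref{aux}, $r-r_0$ is integrable at $+\infty$, and $\dot r$ is bounded. So $r\to r_0$, and the convergence of $w=\xi^2\Gamma^{1+k}$ is \eqref{tail}.

\emph{Case $b<0$.} Take any profile and put $H=\xi^{\beta-1}V$ and $f=\xi^\beta U$. Then
$$\lambda H'=\xi^{\beta-2}\Sigma'>0,\qquad f=(1-\beta)H+\dot H .$$
So $f$ is bounded below for $\xi\ge1$, and $\Sigma=U^{-k}r^m=O(\xi^{k\beta})$. Since $m>1$, \eqref{ids} gives $(1+k)\beta<2$. Integration by parts now shows that $\int_1^\infty\xi^{\beta-2}\Sigma'\,d\xi<\infty$. Hence $(1-\beta)H$ increases to a limit $L\in(0,\infty)$. It follows that $\liminf f\ge L$, and that $\int_\eta^{\eta+\tau}f\to\tau L$ for each $\tau>0$.

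Moreover, $\dot f/f=\beta-\omega\ge-K$ with $K=ma/(n\lambda)$. Therefore
$$\limsup f\le L\,\frac{K\tau}{1-e^{-K\tau}}\qquad\text{for all }\tau>0,$$
and so $f\to L$. The function $\tilde\Gamma=\xi^\beta\Gamma$ satisfies $\lambda\,d\tilde\Gamma/d\eta=f-\tilde\Gamma$, so it also tends to $L$. This gives $r\to1$ and \eqref{tail}.

In all three cases every profile is localizing. This proves (i) and (ii).

\begin{step}Uniqueness.\end{step}
By Lemma \ref{l:comp}, two distinct profiles cannot both have a positive limit of $r$. So $\cC_*$ is a single point, and $\cC_\pm$ are the two subarcs on either side of it.

Compare any other profile with the principal one. Both have positive $\liminf r$ if the principal one is the lower of the two, and Lemma \ref{l:comp} excludes this. So the other profile is the lower one, and its $r$ decays exponentially in $\eta$. By \eqref{Sig}, $\xi^{a/\lambda}\Gamma$ then increases to a finite limit.
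\end{proof}

\section{Regularity at the center of the band}\label{s:reg}
When $m\le1$, the eigenvalue $A$ decreases strictly from $\infty$ to $1/n$ as $\lambda$ increases from $0$ to $\lm$. For each integer $j>1/(2n)$, let $\lambda_j\in(0,\lm)$ be the rate at which $A=2j$. Then $\lambda_j\to0$.

\begin{theorem}\label{thm2}
Let $m>n>0$ and $0<r_\infty<a$.
\begin{enumerate}[(i)]
\item Every profile is $C^l$ for all integers $0\le l<A$. It is either analytic or fails to be $C^l$ for all integers $l\ge A$. It is $C^2$ if and only if $A>2$. In that case, with $\kappa=\Gamma_0^{1+k}a^{-n}$,
\begin{equation}\label{a5}
e^{-2\eta}\big[(p,q,r)-M_0\big]\to\kappa\Big(1,\ ab,\ -\frac{a^2(a-1)}{n(A-2)}\Big)\qquad\text{as }\eta\to-\infty .
\end{equation}
If $A\le2$, then $e^{-2\eta}(a-r)\to\infty$ instead.
\end{enumerate}
Now fix $0<n<m\le1$, and let $S$ be the set of $\lambda\in(0,\lm)$ for which the principal profile is $C^\infty$.
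\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item Every neighborhood of every $\lambda_j$ contains a rate with an analytic localizing profile.
\item $S$ has no accumulation point in $(0,\lm]$.
\item $S$ is not empty if $\frac14<n<\frac12$.
\end{enumerate}
\end{theorem}

The vector in \eqref{a5} is $\kappa\vec X_{02}$ in the notation of \cite{LT}, and \eqref{a5} is the property required in their Theorem 1.

\begin{corollary}\label{cor}
For $m>n>0$, a $C^2$ localizing profile exists if and only if \eqref{C2} holds. This forces $n<1$, so the principal profile is then unique. In particular, for $0<n<m\le1$, the $(p,q,r)$-system has an orbit from $M_0$ to $M_1$ satisfying \eqref{a5} for some $\kappa>0$ if and only if
$$0<\lambda<\frac{k(2-n)}{(1+k)\max\{1,2n\}-2k},$$
and there is then exactly one such orbit.
\end{corollary}
\begin{proof}
Condition \eqref{C2} says that $a>1$, $c>0$ and $A>2$. If $a>1$ and $n\ge1$, then $ka=2-n+2\lambda-a<2\lambda$, so $A<2$. Thus $a>1$ and $A>2$ imply $n<1$. For $n<1$ we have $r_0>0$, and $b\le0$ implies $c>0$ by \eqref{ids}. So in that range $0<r_\infty<a$ is equivalent to $a>1$ and $c>0$. The first assertion now follows from Theorems \ref{thm1} and \ref{thm2}(i).

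For the last assertion, note that \eqref{a5} gives $y=q/(bp)\to a$. By Lemma \ref{l:corr}, an orbit as in the statement comes from a profile, and the same two theorems apply.
\end{proof}

\subsection{Normal form on the unstable manifold}
The next lemma is the Poincar\'e--Dulac normal form \cite{IY}. We include the short proof because the dependence on $\lambda$ matters.

\begin{lemma}\label{l:nf}
Let $a>1$ at $\lambda=\lambda_0$. Near $N_0$ there are analytic coordinates $(X,Z)$ on $W$, depending analytically on $\lambda$ near $\lambda_0$, in which
$$\dot X=2X,\qquad \dot Z=AZ+\varrho(\lambda)X^j .$$
Here $\varrho\equiv0$ unless $A(\lambda_0)=2j$ for an integer $j$. The ratio $X/p$ is analytic and equals $1$ at $N_0$, and $Z=z+c_1X+\text{higher-order terms}$. If $A(\lambda_0)\neq2$, then $c_1=\ell/(A-2)$. If $A(\lambda_0)=2$, then $c_1=0$ and $\varrho=\ell\ne0$.
\end{lemma}
\begin{proof}
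Complexify $(p,z,\lambda)$. The backward flow on $W$ contracts a small complex neighborhood of $N_0$ at a uniform exponential rate. Hence
$$X=p\exp\int_{-\infty}^0(\theta+s)\,d\eta,$$
with the integral taken along the backward orbit, is analytic and satisfies $\dot X=2X$.

On homogeneous polynomials in $(X,z)$, the operator $2X\partial_X+(Az+\ell X)\partial_z-A$ is triangular. Its diagonal entry at $X^iz^l$ is $2i+(l-1)A$. Apart from the monomial $z$, this vanishes at $\lambda_0$ only for $X^j$ with $2j=A(\lambda_0)$. Solving degree by degree, we find a polynomial $Z_0=z+c_1X+\cdots$, with coefficients analytic in $\lambda$, such that
$$\dot Z_0=AZ_0+\varrho X^j+R,$$
where $R$ vanishes at $N_0$ to any prescribed order. The stated values of $c_1$ and $\varrho$ come from degree one. If the order is high enough, $Z=Z_0-\int_{-\infty}^0e^{-A\eta}R\,d\eta$ is analytic and has the required properties.
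\end{proof}

Along a local profile, $X=\kappa\xi^2$ and $(\Gamma/\Gamma_0)^{1+k}=(r/a)^n\,p/X$. So $\Gamma/\Gamma_0$ and $U/U_0$ are analytic functions of $(X,Z)$. The same is true of
$$F=(\Sigma/\Sigma_0)^{1/n},\qquad G=(\Gamma/\Gamma_0)^{-k/n},$$
which satisfy
\begin{equation}\label{FG}
r=\frac{aF}G,\qquad \frac U{U_0}=FG^{-m/k},\qquad \xi G'=A(G-F).
\end{equation}
On $X=0$ we have $s=0$, so $F=1$ and $G=a/r$.

\subsection{Proof of Theorem \ref{thm2}}
\emph{Part (i).} Apply Lemma \ref{l:nf} with $\lambda_0=\lambda$. For some constant $\mu$,
$$Z=\mu X^{A/2}\quad\text{if }A\notin2\mathbb N,\qquad Z=X^j\big(\mu+\tfrac\varrho2\log X\big)\quad\text{if }A=2j .$$
Hence the profile is $C^l$ for $l<A$. It is analytic if $\mu=0$ in the first case, or if $\varrho=0$ in the second. Otherwise $r$ is the sum of an analytic function of $\xi^2$ and a term asymptotic to a nonzero multiple of $|\xi|^A$ or of $\xi^{2j}\log|\xi|$, respectively. Then $r$ is not $C^l$ for $l\ge A$.

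If $A>2$, then $Z=o(X)$, so $z\sim-c_1X$. Together with $p\sim X$ and $y\to a$, this gives \eqref{a5}. If $A<2$, then $c_1>0$, and $z>0$ forces $\mu>0$. If $A=2$, then $\varrho<0$. In both of these cases $z/X\to\infty$, and the profile is not $C^2$.

\medskip
For the remaining parts let $m\le1$, so that $b>0$, and let $\lambda_0\in(0,\lm]$. For $\lambda\ne\lambda_0$ near $\lambda_0$, $A$ is not an even integer. Exactly one local profile with a given $\Gamma_0$ is then smooth at the origin, and it is analytic there. Its orbit is
$$\cO_\lambda=\{Z=\zeta(\lambda)X^j,\ X>0\},\qquad \zeta=\frac{\varrho}{2j-A},$$
where we take $\zeta\equiv0$ and $j=1$ if $A(\lambda_0)\notin2\mathbb N$. The function $\zeta$ is meromorphic. If it is regular at $\lambda_0$, the same formula defines an analytic orbit $\cO_{\lambda_0}$.

We choose one small arc $\cC$, in the coordinates $(p,z)$, for all $\lambda$ near $\lambda_0$. Membership in $\cC_+$ is an open condition jointly in the point and in $\lambda$. The same holds for $\cC_-$ when $\lambda_0<\lm$, since $\epsilon$ can then be chosen locally independent of $\lambda$. If $\zeta\to\pm\infty$, the point $\cO_\lambda\cap\cC$ tends to $e_\mp$.

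\medskip
\emph{Part (ii).} Take $\lambda_0=\lambda_j$. If $\varrho(\lambda_j)=0$, every profile at $\lambda_j$ is analytic. Otherwise $\zeta\to+\infty$ as $\lambda\to\lambda_j$ from one side. For such $\lambda$ close to $\lambda_j$, the orbit $\cO_\lambda$ passes through $\cC_-$. It is therefore an analytic localizing profile.

\medskip
\emph{Part (iii).} We first show that $S$ misses a left neighborhood of $\lambda_0=\lm$. There is no profile at $\lm$, so by Lemma \ref{l:reg} every point of $\cC$ except $e_-$ lies in $\cC_+$ for that rate. If $\zeta$ is regular at $\lm$, or if $\zeta\to-\infty$ as $\lambda\uparrow\lm$, then $\cO_\lambda$ passes through $\cC_+$ for $\lambda$ near $\lm$. So it is not principal.

It remains to treat $\zeta\to+\infty$. Then $1/n=2j$, and $\zeta$ is of exact order $1/\varepsilon$, where $\varepsilon=A-2j\downarrow0$. Suppose that $\cO_\lambda$ is principal, and scale it so that it meets $\cC$ at $\xi=1$. Then $\kappa=X(1)=O(\varepsilon^{1/j})$. Also $G(1)\to a/r(e_-)=:1+2\delta$, with $\delta>0$.

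Consider an interval $[1,\xi_1]$ on which $G\ge\delta\xi^A$. Below, the constants $C$ do not depend on $\xi_1$ or $\varepsilon$. On this interval $U<a\Gamma=U_0G^{-n/k}\le CU_0\xi^{-1/k}$, while $U\le U_0$ on $[0,1]$. Since $k<1$, it follows that $\Sigma'\le CU_0=Ca\kappa\Sigma_0$, and so $F\le(1+C\kappa\xi)^{2j}$. Integrating the last equation in \eqref{FG} gives
$$\xi_1^{-A}G(\xi_1)\ge G(1)-A\int_1^\infty\tau^{-A-1}(1+C\kappa\tau)^{2j}\,d\tau=G(1)-1-O(\kappa)-O(\kappa^{2j}/\varepsilon).$$
As $\kappa^{2j}=O(\varepsilon^2)$, the right side exceeds $\delta$ for small $\varepsilon$. Hence $G\ge\delta\xi^A$ on all of $[1,\infty)$, and $r=aF/G=O(\xi^{-\varepsilon})\to0$. This is a contradiction.

Next let $\lambda_0<\lm$ be the limit of rates $\lambda^{(i)}\in S\setminus\{\lambda_0\}$. We show that $S$ contains a neighborhood of $\lambda_0$. The single point $\cC_*$ has a closed graph as a function of $\lambda$, so it is continuous, and $X>0$ at it. For large $i$ it lies on $\cO_{\lambda^{(i)}}$, so $\zeta(\lambda^{(i)})$ is bounded. Hence $\zeta$ is regular at $\lambda_0$, and $\cO_{\lambda_0}$ is principal.

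In the $(p,q,r)$-system, $M_1$ is hyperbolic, with eigenvalues $1-1/k<0$, $-1$ and $kc/(n\lambda)>0$. Its local stable manifold is the zero set of a function $\Phi(\cdot,\lambda)$ that is analytic in all variables. Its unstable manifold lies on the line $p=0$, $q=1$. One branch enters $\{r>a\}$ and the other enters $\Omega_-$.

Follow $\cO_\lambda$ for a fixed long time, starting from a fixed small value of $X$. We obtain a point $Q(\lambda)$, analytic in $\lambda$, with $Q(\lambda_0)$ close to $M_1$ on the local stable manifold. Suppose that $\Phi(Q(\lambda^{(i)}),\lambda^{(i)})\neq0$ for infinitely many $i$. By the appendix, the corresponding orbits accumulate on one of the two unstable branches. Some of them then enter $\Omega_+$ or $\Omega_-$, which is impossible for principal profiles. So the analytic function $\Phi(Q(\lambda),\lambda)$ vanishes at $\lambda^{(i)}$ for all large $i$, and hence identically. Thus $\cO_\lambda$ is principal for all $\lambda$ near $\lambda_0$.

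The accumulation points of $S$ in $(0,\lm)$ therefore form a set that is both open and closed. It is not the whole interval, by the first part of the argument, so it is empty.

\medskip
\emph{Part (iv).} On $(\lambda_2,\lm)$ we have $2<A<4$. So $\cO_\lambda$ is defined and depends continuously on $\lambda$ throughout this interval. Since $1/n$ is not an even integer, $\cO_\lambda$ enters $\Omega_+$ for $\lambda$ near $\lm$, as shown above. By connectedness, it suffices to prove that it enters $\Omega_-$ for $\lambda$ slightly larger than $\lambda_2$.

Let $F_i,G_i,S_i,U_i$ be the coefficients of $X^i$ in $F$, $G$, $\Sigma/\Sigma_0$ and $U/U_0$ along $\cO_\lambda$. By \eqref{FG}, $(A-2i)G_i=AF_i$. The equation $\Sigma''=(a-1)U+\lambda\xi U'$ gives
$$S_1=nF_1=\tfrac12a(a-1)>0,\qquad S_2=\tfrac16S_1U_1(1+2/\beta).$$
In the limit $A\to4$ we have $G_1=2F_1$ and $U_1=F_1-\frac mkG_1=-(1+2n/k)F_1$. Hence, in this limit,
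$$F_2=F_1^2\Big[\frac{1-n}2-\frac16\Big(1+\frac{2n}k\Big)\Big(1+\frac2\beta\Big)\Big].$$
Here $\beta<a/\lambda=4n/k$, so the product of the two parentheses exceeds $(1+\frac{2n}k)(1+\frac k{2n})\ge4$. Thus $F_2<0$, and $G_2=AF_2/(A-4)\to+\infty$ as $A\uparrow4$.

Since $\partial_ZG=1/a$ at $N_0$, we have $G_2=\zeta/a+O(1)$. So $\zeta\to+\infty$ as $\lambda\downarrow\lambda_2$, and $\cO_\lambda$ enters $\Omega_-$.\qed

\section{The families of focusing solutions}\label{s:fam}
As in \cite{LT}, the solutions can be labeled by $(\Gamma_0,U_0)$, since $U_0/\Gamma_0=a$ determines $\lambda$. For every $0<n<m\le1$, Theorem \ref{thm1} gives a principal solution exactly when
$$\frac{2-n}{1+m-n}<\frac{U_0}{\Gamma_0}<\frac{2-n}{1-m+n}.$$
For general $m>n$, put $\theta_\infty=(a-r_\infty)/\lambda$. It equals $1/k$, $2/(1+k)$ or $\beta$ according as $b>0$, $b=0$ or $b<0$. By \eqref{tail}, a principal solution behaves as follows for fixed $x\ne0$ and $t\to\infty$.

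\medskip\noindent{\bf $\bullet$ Strain.} We have $\gamma(0,t)=\Gamma_0(1+t)^a$, whereas $\gamma(x,t)\sim L|x|^{-\theta_\infty}t^{r_\infty}$. No logarithmic factor occurs when $k=\frac12$. The one stated in Proposition 4.2(iii)(a) of the arXiv version of \cite{LT} should be dropped.

\medskip\noindent{\bf $\bullet$ Stress.} We have $\sigma(0,t)=\Sigma_0(1+t)^{-ka-n}$, whereas $\sigma(x,t)\sim r_\infty^nL^{-k}|x|^{k\theta_\infty}t^{-kr_\infty-n}$. The stress collapses faster at the center than elsewhere.

\medskip\noindent{\bf $\bullet$ Velocity.} If $b\ge0$, then $V$ has a finite limit $V_\infty$, and $v(x,t)\sim V_\infty t^b\operatorname{sgn}x$. For $b=0$ the velocities at $\pm\infty$ are constant in time, and $v$ converges to a step function. If $b<0$, then $v(x,t)\to\frac L{1-\beta}|x|^{1-\beta}\operatorname{sgn}x$, a steady shear with infinite slope at $x=0$.

\medskip
The non-principal solutions, which exist when $b\ge0$, have the same growth at $x=0$. Away from the center their strain saturates: $\gamma(x,t)$ increases to a constant multiple of $|x|^{-a/\lambda}$.

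\appendix
\section{Invariant manifolds of a hyperbolic equilibrium}
We use the following standard form of the stable manifold theorem. See \cite{Har}, and \cite{CFL} for analytic dependence on parameters.

Let a vector field be analytic jointly in the phase variables and a parameter $\lambda$, with a hyperbolic equilibrium at $\lambda_0$. There are arbitrarily small compact neighborhoods $\mathcal N$ of the equilibrium with the following property. For $\lambda$ near $\lambda_0$, the points whose forward (backward) orbit stays in $\mathcal N$ form a graph over the stable (unstable) subspace. This graph is analytic jointly in its argument and in $\lambda$, and the orbits on it converge exponentially to the equilibrium in forward (backward) time.

One consequence is used in Section \ref{s:reg}. Let $\lambda^{(i)}\to\lambda_0$, and let $Q_i$ be points off the local stable manifolds for $\lambda^{(i)}$. Suppose that they converge to a point whose forward orbit for $\lambda_0$ stays in the interior of $\mathcal N$. Then the orbits of the $Q_i$ leave $\mathcal N$, at times that tend to infinity. Any limit of the exit points lies on $\partial\mathcal N$ and has its backward orbit in $\mathcal N$. It therefore belongs to the local unstable manifold for $\lambda_0$ and differs from the equilibrium.

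\end{document}
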